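\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{conv}[subsubsection]{Convention}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\title[Parameterization and weakly mild generators]{Uniform parameterization in o-minimal structures generated by weakly mild functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cluckers, Pila and Wilkie proved that families definable in $\R_{an}^{pow}$ have $C^r$-parameterizations whose size is polynomial in $r$. We prove this for every polynomially bounded o-minimal structure generated by weakly $C$-mild functions, with $O(r^{(C+1)m})$ maps in dimension $m$. No Weierstrass preparation, analyticity or quantifier elimination is assumed. If the structure defines the restricted exponential, the bound persists, up to a power of $\log r$, when the full exponential is added. This covers multisummable series, generalized power series, quasianalytic classes of at most Gevrey growth, and the Gamma and zeta functions.

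In this generality the exponent $(C+1)m$ is best possible, and there is no polynomial bound if either polynomial boundedness or weak mildness is dropped. As an application, the rational points of height at most $H$ on such sets lie on $(\log H)^{O(1)}$ hypersurfaces of degree $(\log H)^{O(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

We first describe the results informally, leaving exact formulations to Section 2.

Fix an o-minimal expansion of the real field and a definable family $\cX=\{X_t:t\in T\}$ of subsets of $(0,1)^n$ of dimension at most $m$. Pila and Wilkie \cite{PW}, extending work of Yomdin \cite{Yo} and Gromov \cite{Gr}, showed that for each $r$ there is a number $N_r$ such that every $X_t$ is the union of the ranges of at most $N_r$ maps on $(0,1)^m$ of $C^r$-norm at most $1$. The growth of $N_r$ matters in applications. Cluckers, Pila and Wilkie \cite[Theorem 2.1.3]{CPW} proved that it is polynomial for $\R_{an}^{pow}$, and for those reducts which come from a Weierstrass system and so satisfy Miller's preparation theorem \cite{Mi}. With derivatives normalized by factorials, Binyamini and Novikov \cite{BN} obtained $N_r=O(r^m)$ for $\R_{an}$, and Van Hille \cite{VH} extended this to the structures of \cite{CPW}. Polynomial bounds for approximate parameterizations underlie the proof of Wilkie's conjecture in \cite{BNZ}. Recently Binyamini, Carmon and Novikov \cite[Theorem C]{BCN} obtained a version for $\R_{an,\exp}$ of the diophantine consequence drawn in \cite{CPW}. These arguments rest on convergent power series or on polynomial B\'ezout estimates.

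We show that a bound on the derivatives of the \emph{generators} of the structure is enough. The bound is weak $C$-mildness, introduced in \cite{CPW} as an auxiliary notion: a Gevrey estimate on an open cube which may degenerate at the faces as it does for $x^{\sqrt2}$. Our main theorem gives
$$N_r=O(r^{(C+1)m})$$
in every polynomially bounded o-minimal structure generated by such functions. If the structure defines the restricted exponential, adding the full exponential costs at most a power of $\log r$. In particular $N_r\le r^{m+o(1)}$ in the structure of \cite{RSS} which defines both $\Gamma$ on $(0,\infty)$ and $\zeta$ on $(1,\infty)$. Neither function is definable in $\R_{an,\exp}$. The theorem also applies to structures without analytic cell decomposition. In the polynomially bounded case we obtain uniform mild parameterizations as well; for earlier work on these see \cite{JMT,BN,Ci,VH}.

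One would like to have no hypothesis beyond o-minimality, but this is impossible. Thomas \cite{Th} constructed structures without definable mild parameterizations. We give lower bounds for $N_r$ which hold for arbitrary parameterizing maps. They show that neither of our two hypotheses can be omitted, and that for every $C$ and $m$ the exponent $(C+1)m$ is attained in some structure. We do not claim that it is attained in each structure, and we do not know whether the logarithmic factor in the exponential case is needed.

The substitute for Weierstrass preparation is a regularity theorem (Theorem \ref{regularity}), which transfers Gevrey estimates from the generators to all definable functions. Its proof has three parts. First, a Gevrey estimate for a bounded definable family is automatically uniform as soon as its leading constant is a \emph{definable} function of the parameters. This is a real counterpart of the results on holomorphic families in \cite[Section 5]{CPW}. Second, this principle lets us run a Tschirnhausen reduction, as in \cite{BM,RSW}, along a single type. Third, every definable function is piecewise a limit of critical values of polynomials in the generators, a statement in the spirit of Wilkie's theorem of the complement \cite{Wi}. To pass from regularity to parameterization we use the power maps and the choice of a largest derivative from \cite{CPW}. For the exponential we use towers of logarithms and exponentials as in \cite{DMM,LR,DS3}.

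\section{Precise statements}

\subsection{$C^r$-parameterizations}

Definability is always with real parameters, and smooth means $C^\infty$. For $x\in(0,1)^n$ let $\delta(x)$ be the tuple with entries $\min(x_i,1-x_i)$.

\begin{defn}
Let $C\ge0$. A smooth function $f:(0,1)^n\to\R$ is \emph{weakly $C$-mild} if there is $A$ such that
$$\delta(x)^\alpha|f^{(\alpha)}(x)|\le A^{|\alpha|+1}|\alpha|!^{\,C+1}\qquad(x\in(0,1)^n,\ \alpha\in\N^n).$$
It is \emph{$C$-mild} if this holds without the factor $\delta(x)^\alpha$. These terms apply to maps componentwise. They hold \emph{uniformly} in a family if one $A$ serves for all members.
\end{defn}

This is the notion of \cite{CPW}, made symmetric in the two ends of each interval.

\begin{conv}\label{convention}
We fix $C\ge0$ and a polynomially bounded o-minimal structure $\cR$ which is generated over the real field by a set of weakly $C$-mild functions. When $\cR$ defines $\exp|_{[0,1]}$ we write $\cR_{\exp}$ for its expansion by $\exp$. Statements about $\cR_{\exp}$ are made under this assumption.
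\end{conv}

By Cauchy's inequalities, a function with uniformly bounded holomorphic extensions to the polydiscs $|z_i-x_i|<\eps\,\delta(x)_i$ is weakly $0$-mild. So one can take $C=0$ for all the structures of \cite{CPW}, for the structure $\R_{an^*}$ of convergent generalized power series \cite{DS1}, and for the structures $\R_{\mathcal G}$ and $\R_{\mathcal G^*}$ of multisummable series \cite{DS2,RSS}. The quasianalytic Denjoy--Carleman structures of \cite{RSW} qualify whenever their weights satisfy $M_k\le A^{k+1}k!^{C+1}$. For $M_k=k!(\log(k+2))^k$ this allows every $C>0$.

An \emph{$r$-chart} of a set $X\subset(0,1)^n$ is a $C^r$-map $\phi:(0,1)^m\to X$ with $|\phi_i^{(\alpha)}|\le\alpha!$ for all $i$ and all $|\alpha|\le r$.

\begin{thm}[The $C^r$-parameterization theorem]\label{main}
Let $\cX=\{X_t:t\in T\}$ be a family of subsets of $(0,1)^n$ of dimension at most $m$.
\begin{enumerate}
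\item If $\cX$ is definable in $\cR$, there is $c=c(\cX)$ such that, for all $r\ge1$ and $t\in T$, the set $X_t$ is covered by at most $c\,r^{(C+1)m}$ smooth $r$-charts.
\item If $\cX$ is definable in $\cR_{\exp}$, the same holds for $r\ge3$ with $c\,r^{(C+1)m}(\log r)^c$ charts.
\end{enumerate}
For each $r$ the charts depend definably on $t$, in the structure concerned.
\end{thm}

In \cite{CPW} the derivatives are bounded by $1$ instead of $\alpha!$. One reaches that normalization by cutting the cube into cubes of side $1/r$, at the cost of a factor $O(r^m)$.

The hypothesis on the generators is equivalent to a parameterization property.

\begin{thm}\label{mild}
Let $\cX$ be as in Theorem \ref{main}(1). There are finitely many definable families of maps $(0,1)^m\to X_t$, uniformly weakly $C$-mild and uniformly Lipschitz, whose ranges cover every $X_t$. Moreover, for each $C'>C+1$ the sets $X_t$ are covered by a bounded number of uniformly $C'$-mild maps $(0,1)^m\to X_t$, which need not be definable.
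\end{thm}

Conversely, a structure in which the first assertion holds is generated by the components of the maps which it provides.

\subsection{Lower bounds}

For $f:(0,1)\to(0,1)$ let $\Gamma_f$ be the graph of $f$, and let $\R_f$ be the expansion of the real field by $f$. The charts in the next theorem are not assumed to be definable.

\begin{thm}\label{lower}
\textup{(1)} For every $C\ge0$ there is a weakly $C$-mild $f$ such that $\R_f$ is o-minimal and polynomially bounded and, for every $m\ge1$ and all large $r$, at least $c_m\,r^{(C+1)m}(\log r)^{-2m}$ $r$-charts are needed to cover $\Gamma_f^m$. Here $c_m>0$.

\textup{(2)} There is an $f$ such that $\R_f$ is o-minimal and polynomially bounded and, for all large $r$, at least $\exp(r/(2\log r))$ $r$-charts are needed to cover $\Gamma_f$. This $f$ is also definable in an o-minimal structure generated by two $2$-mild functions.
\end{thm}

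Theorems \ref{main} and \ref{mild} are proved in Section 4 from the regularity theorem, whose proof occupies Section 5. Theorem \ref{lower} is proved in Section 6.

\subsection{A diophantine application}

Write $X(\Q,H)$ for the set of rational points of $X$ of height at most $H$. The following extends \cite[Theorem 2.3.1]{CPW}; compare \cite[Theorem C]{BCN}.

\begin{thm}\label{dioph}
Let $\cX$ be as in either part of Theorem \ref{main}, with $1\le m<n$, and let $c_1>(C+2)mn/(n-m)$. There is $C_1$ such that, for $t\in T$ and $H\ge e$, the set $X_t(\Q,H)$ lies on at most $C_1(\log H)^{c_1}$ algebraic hypersurfaces of degree at most $(\log H)^{m/(n-m)}$.
\end{thm}

\section{Proof of the diophantine application}

Let $d$ be the integer part of $(\log H)^{m/(n-m)}$. The determinant argument of \cite[Section 3.2]{CPW} proves the following for large $H$, without any use of definability. There is $r=O(d^{n/m})$ such that, if all derivatives of $\phi:(0,1)^m\to(0,1)^n$ up to order $r$ are bounded by $1$, then the rational points of height at most $H$ in the range of $\phi$ lie on $O_{m,n}(1)$ hypersurfaces of degree at most $d$. By Theorem \ref{main} and the remark after it, $O(r^{(C+2)m}(\log r)^c)$ such maps cover $X_t$. Since $r=O((\log H)^{n/(n-m)})$, Theorem \ref{dioph} follows for large $H$. For bounded $H$ it is trivial. \qed

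\section{Proof of the $C^r$-parameterization theorem}

Put $s=C+1$. Until Section \ref{sec:exp}, definable means definable in $\cR$. We use the basic facts of o-minimality \cite{vdD} freely. Distances are taken in the maximum norm, and products of tuples are coordinatewise.

\subsection{Compositions}

Estimates of the form $|f^{(\alpha)}|\le A^{|\alpha|+1}|\alpha|!^s$ are preserved by products, by composition and by the implicit function theorem, with constants depending only on those in the hypotheses; see \cite{Ko,BM}. For composition we need the usual termwise form. Suppose that, at the points concerned, $|F^{(\beta)}|\le PA^{|\beta|}|\beta|!^s$ and $|g_i^{(\gamma)}|\le B^{|\gamma|}|\gamma|!^s$ for $1\le|\beta|,|\gamma|\le k$. Then the absolute values of the terms in Fa\`a di Bruno's formula for a $k$th derivative of $F\circ g$ add up to at most
\begin{equation}\label{fdb}
P(A'B)^kk!^s,
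\end{equation}
where $A'$ depends only on $A$ and the numbers of variables.

\begin{defn}
A bounded smooth function $F:V\to(0,\infty)$ on a bounded open set $V\subset(0,\infty)^N$ is \emph{basic} if, for some $A$,
$$v^\beta|F^{(\beta)}(v)|\le A^{|\beta|}|\beta|!^s\min(F(v),v_j)\qquad\text{whenever }\beta_j\ge1.$$
A smooth function $z:(0,1)^m\to(0,\infty)$ is \emph{$(r,B)$-flat}, where $B\ge1$, if
$$|z^{(\alpha)}|\le B^kk!^sz^{1-k/r}\qquad\text{for }1\le k=|\alpha|\le r.$$
\end{defn}

Addition and multiplication are basic on bounded sets.

\begin{lem}\label{comp}
Let $F$ be basic and let $g$ be a smooth map into its domain. Suppose that, at some point, $|g_i^{(\gamma)}|\le g_iB_i^{|\gamma|}|\gamma|!^s$ for $1\le|\gamma|\le k$. Then at that point, for $|\alpha|=k$,
$$|(F\circ g)^{(\alpha)}|\le A'^kk!^s\max_i\big(\min(F\circ g,g_i)B_i^k\big),$$
where $A'$ depends only on $A$ and the numbers of variables. In particular, if all $g_i$ are $(r,B)$-flat then $F\circ g$ is $(r,A'B)$-flat.
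\end{lem}

\begin{proof}
Rescale the variables of $F$ so that each $g_i$ has the value $1$ at the point. Group the terms containing $F^{(\beta)}$ according to an index $i$ for which $B_i$ is largest subject to $\beta_i\ge1$. Apply \eqref{fdb} to each group, with $P=\min(F\circ g,g_i)$ and $B=B_i$. For the last assertion take $B_i=Bg_i^{-1/r}$, and note that $\min(a,b)b^{-k/r}\le a^{1-k/r}$ for $a,b>0$ and $k\le r$.
\end{proof}

If $z\le1$ is $(r,B)$-flat then $|z^{(\alpha)}|\le\alpha!(mBr^{s-1})^{|\alpha|}$ for $|\alpha|\le r$. Covering the cube by smaller cubes gives the following.

\begin{lem}\label{cut}
The range of a map $(0,1)^m\to(0,1)^n$ with $(r,B)$-flat components is covered by $O_m((Br^{s-1})^m)$ $r$-charts, obtained from the map by affine substitutions. \qed
\end{lem}

\subsection{Gevrey families and regular functions}

\begin{lem}\label{interp}
Let $Q,Q'$ be compact boxes with $Q$ in the interior of $Q'$. Let $A>0$, and let $L\ge2$ be an integer. There is $A'$ with the following property. If $|h|\le\eta\le1$ and $|h^{(\alpha)}|\le A^{|\alpha|}|\alpha|!^s$ on $Q'$ for all $\alpha$, then $|h^{(\alpha)}|\le\eta^{1-1/L}A'^{|\alpha|}|\alpha|!^s$ on $Q$ for all $\alpha$.
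\end{lem}

\begin{proof}
Let $x\in Q$, $k=|\alpha|\ge1$ and $K=Lk$. On a cube in $Q'$ with centre $x$ and radius $\rho$, the Taylor polynomial of degree $K-1$ differs from $h$ by at most $(A_1K^{s-1}\rho)^K$, for a constant $A_1$. Take $\rho=\eta^{1/K}/(A_1K^{s-1})$, with $A_1$ so large that the cube does lie in $Q'$. The Taylor polynomial is then bounded by $2\eta$ on the cube. A polynomial of degree less than $K$ bounded by $1$ on the unit cube has coefficients at most $A_2^K$. Hence $|h^{(\alpha)}(x)|\le2\alpha!A_2^K\eta\rho^{-k}$, which is the required bound.
\end{proof}

\begin{defn}
Let $\Omega$ be an open box. A definable family of smooth functions $h_\tau:\Omega\to\R$ is \emph{Gevrey} if for each compact $Q\subset\Omega$ there are a constant $A$ and a \emph{definable} function $\kappa(\tau)>0$ such that
$$|h_\tau^{(\alpha)}|\le\kappa(\tau)A^{|\alpha|}|\alpha|!^s\quad\text{on }Q,\text{ for all }\tau\text{ and }\alpha.$$
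\end{defn}

\begin{prop}\label{uniform}
If a Gevrey family is uniformly bounded, then for each $Q$ one can take $\kappa$ constant, after increasing $A$.
\end{prop}

\begin{proof}
Choose compact boxes $Q\subset\operatorname{int}Q'$ in $\Omega$, and let $A,\kappa$ belong to $Q'$. Call $\tau'$ \emph{$\eta$-close} to $\tau$ if the set where $|h_\tau-h_{\tau'}|\le\eta$ is $\eta$-dense in $Q'$. Let $\Theta(\eta)$ be the infimum of the numbers $N$ such that every $\tau$ has an $\eta$-close $\tau'$ with $\kappa(\tau')\le N$. The restrictions of the $h_\tau$ to a finite $\eta$-dense set form a bounded subset of a euclidean space. So finitely many $\tau'$ suffice, and $\Theta(\eta)$ is finite. As $\Theta$ is definable and $\cR$ is polynomially bounded, there are positive integers $M,i_0$ with $\Theta(e^{-i})<e^{Mi}$ for $i\ge i_0$.

Given $\tau$, choose $j\ge i_0$ with $\kappa(\tau)\le e^{Mj}$ and put $\tau_j=\tau$. For $i=j-1,\dots,i_0$ choose $\tau_i$ which is $e^{-i}$-close to $\tau_{i+1}$ and has $\kappa(\tau_i)\le e^{Mi}$. The function $\Delta_i=h_{\tau_{i+1}}-h_{\tau_i}$ satisfies
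$$|\Delta_i^{(\alpha)}|\le2e^{M(i+1)}A^{|\alpha|}|\alpha|!^s\quad\text{on }Q'.$$
On a cube in $Q'$ of side $Be^{-i}$, with $B$ fixed, it is therefore within $O(e^{-i})$ of a polynomial of degree $M$. For $B$ large, Markov's inequality bounds such a polynomial by twice its supremum on any $2e^{-i}$-dense subset of the cube. We may suppose $i_0$ so large that these cubes cover $Q'$. Thus $|\Delta_i|=O(e^{-i})$ on $Q'$.

Apply Lemma \ref{interp} to $\Delta_i/(2e^{M(i+1)})$, with $\eta=O(e^{-(M+1)i})$ and $L=2M+2$. This gives
$$|\Delta_i^{(\alpha)}|\le O(e^{-i/2})A'^{|\alpha|}|\alpha|!^s\quad\text{on }Q.$$
All constants are independent of $\tau$ and $i$, and $h_\tau=h_{\tau_{i_0}}+\sum_i\Delta_i$. The result follows.
\end{proof}

Gevrey families are clearly closed under sums, products, partial derivatives and multiplication by definable functions of $\tau$. Proposition \ref{uniform} gives two more closure properties.
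\begin{itemize}
\item[(G1)] Let $h_\tau$ and the components of $g_\tau$ be Gevrey. Suppose that each compact set is sent by all $g_\tau$ into one compact subset of the domain of the $h_\tau$. Then $h_\tau\circ g_\tau$ is Gevrey.
\item[(G2)] Let $H_\tau(w,y)$ be Gevrey and uniformly bounded, with $|\partial H_\tau/\partial y|$ uniformly bounded away from $0$. Suppose that $H_\tau(w,\theta_\tau(w))=0$, with all values of the $\theta_\tau$ in one compact part of the $y$-interval. Then $\theta_\tau$ is Gevrey.
\end{itemize}

\begin{defn}
A function $g$ is \emph{$\eps$-constant} if $|g(x)-g(x')|\le\eps|g(x')|$ for all $x,x'$ in its domain. A \emph{test} is a family of maps $\gamma_\tau:(-1,1)^k\to\R^n$, for some $k\ge0$, whose components are Gevrey. A \emph{gauge} is a pair $(G,\eps)$, where $G$ is a finite set of definable functions on $\R^n$ and $0<\eps<1$. A test \emph{obeys} the gauge if $g\circ\gamma_\tau$ is $\eps$-constant for all $g\in G$ and all $\tau$. A definable function $f:\R^n\to\R$ is \emph{regular} if there is a gauge such that $f\circ\gamma_\tau$ is Gevrey for every test which obeys it.
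\end{defn}

Partial functions are extended by $0$. No smoothness is required of the functions in a gauge.

\begin{thm}[The regularity theorem]\label{regularity}
Every definable function is regular.
\end{thm}

\subsection{Pre-parameterization and the proofs of Theorems \ref{main}(1) and \ref{mild}}

Call a definable family of smooth functions $z_t:(0,1)^m\to(0,\infty)$ \emph{admissible} if $z_t$ and its first derivatives are uniformly bounded and, for some $A$,
$$\delta(u)^\alpha|z_t^{(\alpha)}(u)|\le z_t(u)A^{|\alpha|}|\alpha|!^s\quad\text{for all }t,u,\alpha.$$
A definable basic function of admissible families is admissible. This follows from the chain rule and from Lemma \ref{comp}, applied after rescaling the variables by $\delta(u)$.

\begin{prop}[Pre-parameterization]\label{pre}
Let $X\subset\R^k\times\R^n$ be definable, with fibres $X_t$ of dimension at most $m$. Let $b_1,\dots,b_q:X\to(0,\infty)$ be bounded and definable. There are finitely many definable families of maps $\phi_t:(0,1)^m\to X_t$, each indexed by a definable subset of $\R^k$, whose ranges cover every $X_t$ and for which the families $b_i(t,\phi_t(\cdot))$ are admissible.
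\end{prop}

\begin{proof}[Proof of Theorems \ref{main}(1) and \ref{mild}]
Take the coordinate functions as the $b_i$. This gives the first assertion of Theorem \ref{mild}. Using the reflections $u_j\mapsto1-u_j$, we may suppose that the images of $(0,2/3)^m$ already cover. Let $z_t$ be a component of $\phi_t$. The functions $\xi\mapsto(\partial_jz_t)(v(1+\xi/4))$ on $(-1,1)^m$, indexed by $t$ and $v\in(0,2/3)^m$, form a bounded Gevrey family. By Proposition \ref{uniform}, $z_t$ is basic on $(0,2/3)^m$, uniformly in $t$.

The functions $\frac23y_j^r$ are $(r,r)$-flat. Substituting them for the $u_j$ gives maps with $(r,O(r))$-flat components, by Lemma \ref{comp}. Lemma \ref{cut} now yields $O(r^{sm})$ charts.

For the last assertion of Theorem \ref{mild}, substitute $g_j=\frac23\exp(1-y_j^{-p})$ instead, as in \cite{BN,VH}. By Cauchy's inequalities Lemma \ref{comp} applies with $B_j=O(y_j^{-p-1})$, and $g_jB_j^k\le O(1)^kk!^{1+1/p}$. So the resulting maps are uniformly $(C+1+1/p)$-mild, for any $p\ge1$.
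\end{proof}

\subsection{Preparation and the proof of Proposition \ref{pre}}

The following weak preparation theorem holds in every polynomially bounded o-minimal structure.

\begin{prop}[{\cite[Theorem 2.1]{DS3}}]\label{prep}
Let $g:\R^{n}\times\R\to\R$ be definable and let $\eps>0$. Then $\R^{n+1}$ is a finite union of definable sets on each of which
$$g(x,y)=a(x)|y-\theta(x)|^\lambda u(x,y),\qquad y\ne\theta(x),\quad|u-1|<\eps,$$
where $a$, $\theta$, $u$ and the power function with exponent $\lambda\in\R$ are definable.
\end{prop}

Work in a sufficiently saturated elementary extension of $\cR$. A \emph{submodel} is a definably closed subset $E$, so that $\R\subset E$. Its rank is taken over $\R$, and $E\langle y\rangle$ is the definable closure of $E\cup\{y\}$. Write $a\preceq b$ if $|a|\le N|b|$ for some $N\in\N$, and $a\asymp b$ if $a\preceq b\preceq a$. Let $E^+=\{a\in E:0<a\preceq1\}$. An element $y>0$ is \emph{new over $E$} if $y\not\asymp g$ for all $g\in E$. Proposition \ref{prep} has two immediate consequences.
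\begin{itemize}
\item[(V1)] If $y$ is new over $E$, every nonzero element of $E\langle y\rangle$ has the form $gy^\lambda(1+\eta)$, with $g\in E$ and $\eta$ infinitesimal.
\item[(V2)] If $E\langle y\rangle$ contains an element new over $E$, then $|y-\theta|$ is new over $E$ for some $\theta\in E$.
\end{itemize}

\begin{lem}\label{rep}
Let $E$ be a submodel, $y\notin E$ and $b_1,\dots,b_q\in E\langle y\rangle^+$. There are a tuple $a$ from $E^+$, an element $\nu\in E\langle y\rangle^+$ with $E\langle\nu\rangle=E\langle y\rangle$, and basic functions $F_i$ definable in $\cR$, such that $b_i=F_i(a,\nu)$. If $y$ is new over $E$, one can take $\nu=gy^\lambda$ with $g\in E$ and $\lambda\ne0$.
\end{lem}

It suffices to prove the lemma for $E$ of finite rank. Let $(L_d)$ be the lemma for $E$ of rank at most $d$, and let $(P_d)$ be Proposition \ref{pre} for $\dim X\le d$. Since $(P_0)$ is trivial, both results follow from the next two implications.

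\begin{proof}[Proof that $(P_d)$ implies $(L_d)$]
Write $E=\R\langle c\rangle$, where $c\in(E^+)^N$ is independent and $N\le d$. Adding $1/(1+y^2)$ to the list, we may suppose that some $b_i$ is not in $E$.

\emph{Step 1: the last variable.} For $b=f(y)$ with $f$ definable over $E$, put $b'=f'(y)$. This vanishes only when $b\in E$. We find $\nu_0\in E\langle y\rangle^+$ with $b_i'\preceq\nu_0'$ for all $i$. If $y$ is not new, take a $b_i$ for which $|b_i'|$ is largest.

Suppose that $y$ is new and $b_i\notin E$. Then $E\langle b_i\rangle=E\langle y\rangle$. By (V2) and (V1), $b_i-\theta_i=g_iy^{\lambda_i}(1+\eta_i)$ with $\theta_i,g_i\in E$, $g_i\ne0$, $\lambda_i\ne0$ and $\eta_i$ infinitesimal. Here $g_iy^{\lambda_i}\preceq b_i\preceq1$, because $g_iy^{\lambda_i}\not\asymp\theta_i$. All points of $[y,2y]$ have the same type over $E$. So this formula, and the one given by (V1) for $b_i'$, hold throughout that interval. The mean value theorem then gives $yb_i'\asymp g_iy^{\lambda_i}$. Take for $\nu_0$ the largest of the $|g_i|y^{\lambda_i}$.

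\emph{Step 2: a cell.} We have $b_i=f_i(c,\nu_0)$ with $f_i$ definable in $\cR$. By Theorem \ref{regularity} there is a gauge $(G,\eps)$ which serves for all the $f_i$, and we put the $f_i$ into $G$. The point $(c,\nu_0)$ is generic in $\R^{N+1}$. So it lies in a bounded open cell in $(0,\infty)^{N+1}$, with base $D$ and walls $\omega_-<\omega_+$, on which the following hold. Each $f_i$ is positive, bounded and $C^1$, with bounded derivative in the last variable. Each $g\in G$ is prepared as in Proposition \ref{prep}, with data $a_g,\theta_g,\lambda_g$ and tolerance $\eps/10$.

Write $\nu_0=\omega(c)\pm\nu$ with $\nu>0$. Here $\omega=0$ if $y$ is new, and otherwise $\omega$ is the wall nearest to $\nu_0$. From now on we use $\nu$ as the last coordinate, and we keep the names $f_i,\omega_\pm,\theta_g$. In both cases our point satisfies
$$0\le2\omega_-(c)\le\nu\le\omega_+(c)/2.$$
We are free to shrink $D$ around $c$, and so to assume that any given definable functions on it are $C^1$ and of constant sign. We also use $c,\nu$ as variables.

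\emph{Step 3: the other derivatives.} For $c\in D$ let $K_c$ be the set of all covectors $d_cf_i(c,\nu)$, for $i\le q$ and $\omega_-(c)<\nu<\omega_+(c)$. For generic $c$ this set is bounded. Otherwise there are $i,j$, an open box and a definable function $\nu(c,M)$ with $|\partial f_i/\partial c_j|\ge M$ at $(c,\nu(c,M))$, for all $M$ and all $c$ in the box. Fix a segment in the box parallel to the $j$th axis. On it, $\nu(c,M)$ and $f_i(c,\nu(c,M))$ are bounded, and are $C^1$ and monotone on boundedly many pieces, uniformly in $M$. So at some point both have derivative $O(1)$. For large $M$ this contradicts the chain rule.

Shrink $D$ and choose definably a basis of the span of $K_c$, consisting of elements $d_cf_{i_l}(c,\nu_l(c))$ of $K_c$, whose volume is at least half the supremum over such bases. By Cramer's rule, every element of $K_c$ has coefficients of size at most $2$ in this basis. Putting $h_l(c)=f_{i_l}(c,\nu_l(c))$, the $l$th basis element is $dh_l-(\partial f_{i_l}/\partial\nu)\,d\nu_l$. Hence, if $\chi$ is a $C^1$-map into $D$ and all $h_l\circ\chi$ and $\nu_l\circ\chi$ have bounded gradients, then so do the functions
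$$F_i(v,\nu)=f_i(\chi(v),\nu).$$

\emph{Step 4: the base.} Apply $(P_d)$ to $D$, with no parameters and $m=N$. Use the functions $c_j$, $h_l$, $\nu_l$, those of $\omega,\omega_\pm$ which are not zero, and, for each nonzero function $h$ among the $a_g,\theta_g$, whichever of $|h|$, $1/|h|$ is bounded (after shrinking $D$). One of the resulting maps $\chi:(0,1)^N\to D$ has $c=\chi(a)$ for a tuple $a$ from $E$. After reflections, $a_j\le1/2$ for all $j$. Then $(a,\nu)$ lies in
$$V=\{(v,\nu):v\in(0,\tfrac23)^N,\ \tfrac32\omega_-(\chi(v))<\nu<\tfrac23\omega_+(\chi(v))\}.$$

Consider the boxes $(v,\nu)(1+\rho\xi)$, $\xi\in(-1,1)^{N+1}$, indexed by $(v,\nu)\in V$. By admissibility, $\omega_\pm\circ\chi$, $a_g\circ\chi$ and $\theta_g\circ\chi$ are $O(\rho)$-constant on these boxes. Since $\theta_g$ is not strictly between the walls, $|\nu-\theta_g|\ge\frac13\max(\nu,|\theta_g|)$ on $V$. So, for a small real $\rho$, the map $(v,\nu)\mapsto(\chi(v),\omega(\chi(v))\pm\nu)$ sends the boxes into the original cell and defines a test which obeys $(G,\eps)$. The functions $F_i$ on these boxes therefore form Gevrey families, and they are $\eps$-constant. Apply Proposition \ref{uniform} to $F_i$ divided by its value at the centre of the box, and to the first derivatives of $F_i$, which are bounded by Step 3. The resulting estimates at the centres say that $F_i$ is basic on $V$.
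\end{proof}

\begin{proof}[Proof that $(P_d)$ and $(L_d)$ imply $(P_{d+1})$]
By compactness it suffices to take a point $(t,x)$ of $X$ in the elementary extension, and to parameterize some definable subset of $X$ containing it. If $x$ is definable over $t$, constant maps will do. Otherwise choose among the coordinates of $x$ a basis $(x',y)$ over $t$. The tuple $x'$ has length at most $m-1$, and $E=\R\langle t,x'\rangle$ has rank at most $d$. Apply $(L_d)$ to the values $b_i(t,x)$.

Since $x$ is definable over $(t,x',\nu)$ and $\nu\notin E$, some definable subset of $X$ containing $(t,x)$ is the image, under a definable map preserving $t$, of a set
\begin{equation}\label{cell}
\{(t,x',\nu):(t,x')\in D,\ \omega_-(t,x')<\nu<\omega_+(t,x')\}.
\end{equation}
We can arrange that $\dim D\le d$, that $0\le\omega_-<\omega_+$ are bounded, that $\omega_-$ has constant sign, and that on this set $b_i=F_i(a(t,x'),\nu)$ with the $a_j$ positive and bounded. Apply $(P_d)$ to $D$, with $m-1$ in place of $m$, and with the functions $a_j$, $\omega_+-\omega_-$ and (if it is not zero) $\omega_-$. Then substitute $\nu=\omega_-+(\omega_+-\omega_-)u_m$. The function $u_m$ is admissible, hence so is $\nu$, and hence so are the $b_i$.
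\end{proof}

\subsection{The exponential function and the proof of Theorem \ref{main}(2)}\label{sec:exp}

By \cite[Theorem B]{DS2} (see also \cite{DS3}), $\cR_{\exp}$ is o-minimal, and its definable functions are piecewise compositions of $\exp$, $\log$ and functions definable in $\cR$. We work in a saturated elementary extension of $\cR_{\exp}$. The term submodel and the notation $E\langle y\rangle$ still refer to $\cR$.

For $N\in\N$ put $e_N(a)=a^{-N}e^{-1/a}$. By an \emph{operation} we mean one of the $e_N$ or a basic function definable in $\cR$. Let $[E]$ be the set of elements obtained from $E^+$ by finitely many operations.

\begin{lem}\label{tower}
Let $K$ be definably closed for $\cR_{\exp}$, let $y\notin K$, and let $L$ be the definable closure of $K\cup\{y\}$ for $\cR_{\exp}$. Given finitely many $b_i\in L^+$, there are a tuple $a$ from $K^+$ and an element $\nu\in L^+\setminus K$ from which all $b_i$ are obtained by finitely many operations.
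\end{lem}

\begin{proof}
By Lemma \ref{rep} it suffices to find $z\in L\setminus K$ with all $b_i$ in $[K\langle z\rangle]$. Note that $\cR$ defines $\exp$ on bounded intervals, and $\log$ on compact subsets of $(0,\infty)$.

Suppose that $E$ is a submodel closed under $\log$, that $h\in E$, and that $e^h\notin E$. Then $e^h$ is new over $E$, since $e^h\asymp g$ with $0<g\in E$ would give $e^h=ge^{h-\log g}\in E$. By (V1), $E\langle e^h\rangle$ is again closed under $\log$. The element $\nu=ge^{\lambda h}$ of Lemma \ref{rep} is infinitesimal, so it equals $e_0(a)$ with $a=-1/(\log g+\lambda h)\in E^+$. Thus $E\langle e^h\rangle^+\subset[E]$. By iteration, $L^+\subset[E]$ whenever the submodel $E\subset L$ contains $K$ properly and is closed under $\log$. (Such an $E$ generates $L$ for $\cR_{\exp}$, by the exchange property.)

Put $y_0=y$. If $K\langle y_j\rangle$ contains an element new over $K$, use (V2) to choose $z_j=|y_j-\theta_j|$ new over $K$, with $\theta_j\in K$, and put $y_{j+1}=\log z_j$. If the process stops at $y_k$, then $K\langle y_k\rangle$ is closed under $\log$, and $z=y_k$ will do.

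Suppose that it does not stop. Since $z_j$ is new,
\begin{equation}\label{closest}
z_j\preceq y_j-c\qquad\text{for all }c\in K.
\end{equation}
For $j\ge1$ the element $z_j$ is infinite, as otherwise $z_{j-1}\asymp e^{\theta_j}$. Also $z_{j+1}\preceq\log z_j$ by \eqref{closest}. Fix $k$ and put $E_j=K\langle z_j,\dots,z_k\rangle$. We claim that $z_j$ is new over $E_{j+1}$ for $j<k$. By downward induction and (V1), each positive element of $E_{j+1}$ is $\asymp c\prod_{i>j}z_i^{\lambda_i}$ for some positive $c\in K$. It can therefore be written
\begin{equation}\label{cg}
cg,\qquad z_{j+1}^{-N}\le g\le z_{j+1}^N,\quad N\in\N.
\end{equation}
If $z_j\asymp cg$ then $y_{j+1}-\log c\preceq\log z_{j+1}$, contrary to \eqref{closest}. This proves the claim. By (V1), it follows that $K\langle z_0,z_1,\dots\rangle$ is closed under $\log$. So all $b_i$ lie in $[E_0]$ if $k$ is large.

It remains to show that $E_j^+\subset[E_{j+1}]$ for $j<k$, for then $z=z_k$ will do. By Lemma \ref{rep} we need only consider an element $\nu=cgz_j^\lambda\preceq1$, with $\lambda\ne0$ and $cg$ as in \eqref{cg}. We have $\nu=ge^{-h}$, where $h=-\log c-\lambda y_{j+1}\in E_{j+1}$. By \eqref{closest}, $z_{j+1}\preceq h$. Since $\nu\preceq1$, this forces $h>0$. With $a=1/h$, both $a$ and $ga^N$ lie in $E_{j+1}^+$, and $\nu=(ga^N)e_N(a)$.
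\end{proof}

Theorem \ref{main}(2) follows from the next proposition, applied to the coordinate functions, and Lemma \ref{cut}. For small $r$ one uses the charts belonging to a larger $r$.

\begin{prop}
Let $X$ and the $b_i$ be as in Proposition \ref{pre}, but definable in $\cR_{\exp}$. There is $c$ such that the following holds for all $r\ge c$, with $R=4r\log r$. Every $X_t$ is covered by at most $cR^m$ maps $\phi_t:(0,1)^m\to X_t$, depending definably on $t$, for which each $b_i(t,\phi_t(\cdot))$ is $(r,(\log r)^c)$-flat and has oscillation at most $c/R$.
\end{prop}

\begin{proof}
We use induction on $m$, the case of finite fibres being trivial. By compactness and Lemma \ref{tower} we may assume, as before, that $X$ is a set \eqref{cell}, where $x'$ has length at most $m-1$. On this set the $b_i$ are obtained from $a(t,x')$ and $\nu$ by a fixed sequence of operations, all intermediate functions being positive and bounded. Let $U_1,\dots,U_p$ be the reciprocals of the functions to which some $e_N$ is applied, and put $U_0=-\log\nu$. We may also assume that each $b_i$ and each $U_l$ is continuous and weakly monotone in $\nu$, in a direction independent of $(t,x')$.

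Regard $R\ge1$ as a real parameter for the moment. List the functions $b_i$ and $\min(U_l,R)/R$ as $g_1,g_2,\dots$. They are uniformly bounded. Let $\Lambda=\sum\pm g_i$, with the signs chosen so that every summand is nondecreasing in $\nu$. The sets
$$J_j(t,x')=\{\nu\in(\omega_-,\omega_+):|R\Lambda-j|<1\},$$
for integers $j=O(R)$, cover the fibre over $(t,x')$. Each is empty or an open interval $(\omega,\omega+\ell)$, on which every $g_i$ has oscillation at most $2/R$.

Apply the inductive hypothesis to the set where $J_j$ is nonempty, with $(t,R,j)$ as real parameters, treating the part where $\omega=0$ separately. Use the components of $a$, the functions $\ell$ and $\omega$ (if not zero), and the values of the $g_i$ at the midpoint of $J_j$, made positive by adding a constant. Now put $R=4r\log r$. We obtain $O(R^m)$ pieces of $X_t$ in all. Each consists of the intervals $J_j$ over the range of one map on $(0,1)^{m-1}$, and on each the $g_i$ have oscillation $O(1/R)$. So for large $r$, on a given piece, every $U_l$ is of one of two kinds:
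\begin{itemize}
\item \emph{large}: $U_l\ge3r\log r$ throughout;
\item \emph{slow}: $U_l<R$ throughout, and $U_l$ has oscillation $O(1)$.
\end{itemize}
Below, $B$ denotes quantities bounded by fixed powers of $\log r$, and flat means $(r,B)$-flat.

If $U_0$ is slow then $\ell=O(\omega)$, and we substitute $\nu=\omega+\ell u_m$. This is flat, by direct differentiation. If $U_0$ is large then $\ell\le r^{-r}$, and we substitute $\nu=\omega+\ell u_m^r$. A derivative of $\ell u_m^r$ of order $k\le r$, of which $i$ differentiations are in $u_m$, is at most
$$B^kk!^s\ell^{1-(k-i)/r}r^iu_m^{r-i}\le B^kk!^s(\ell u_m^r)^{1-k/r}.$$
So $\nu$ is flat in this case too. By Lemma \ref{comp} it remains to show that, if $U$ is one of $U_1,\dots,U_p$ and $v=1/U$ is flat, then $z=e_N(v)=U^Ne^{-U}$ is flat.

Suppose that $U$ is large. Cauchy's inequalities on the disc of radius $v^2/2$ give $v^i|e_N^{(i)}(v)|\le O(z)\,i!(2U)^i$. By \eqref{fdb}, $|z^{(\alpha)}|\le z(BU^{1+1/r})^kk!^s$ for $1\le k=|\alpha|\le r$. For large $r$ we have $U^2\le e^{U/r}$, and hence $U^{1+1/r}\le z^{-1/r}$. So $z$ is flat.

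Suppose that $U$ is slow. Then $v^{-1/r}=O(1)$, so $|U^{(\alpha)}|\le RB^kk!^s$ for $k=|\alpha|\le r$, by \eqref{fdb}. We remove the factor $R$. Let $K=\lceil\log R\rceil$. For $k\ge K$ we have $R\le e^k$. For $1\le k<K$, consider a cube in $(0,1)^m$ with a vertex at the given point and of side $\rho=1/(emBK^{s-1})$. On it the Taylor polynomial of $U$ of degree $K-1$ differs from $U$ by at most $1$, so it has oscillation $O(1)$. Markov's inequality gives $|U^{(\alpha)}|=O((2K^2/\rho)^k)$ at the point. Thus, with a new $B$, we have $|U^{(\alpha)}|\le B^kk!^s$ for $1\le k\le r$. Since $U$ is bounded away from $0$, \eqref{fdb} gives $|z^{(\alpha)}|\le zB^kk!^s$. As $z$ is bounded, it is flat.
\end{proof}

\section{The proof of the regularity theorem}

In this section definable again means definable in $\cR$, and we usually omit the parameter of a test. Compositions of regular functions are regular. The function $1/x$ is regular, by (G1). Since a gauge may contain indicator functions, regularity can be checked on the pieces of a finite definable partition, using tests with range in one piece. By compactness it can therefore be checked one type at a time.

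\subsection{Local uniformization}

Fix a type $p$, that is, an ultrafilter of definable subsets of $\R^n$. In this subsection, assertions about $x\in\R^n$ are meant for all $x$ in some set of $p$, and limits are taken along $p$. An assertion holds \emph{for fine tests} if it holds for all tests which obey some gauge and have their ranges in some set of $p$.

A \emph{frame} of length $l\ge0$ is a tuple $z=(z_1,\dots,z_l)$ of nonvanishing definable functions of $x$. We consider definable functions $F(x,\zeta)$ defined for $\zeta=z(x)(1+\xi)$, $|\xi|<\rho$, where the real number $\rho>0$ may be decreased at will. Let $\cO_z$ consist of those $F$ such that, for some $\rho$ and for fine tests $\gamma$, the family
\begin{equation}\label{along}
(w,\xi)\mapsto F\big(\gamma(w),z(\gamma(0))(1+\xi)\big),\qquad w\in(-1,1)^k,\ |\xi|<\rho,
\end{equation}
is Gevrey. This is a ring. It contains the $x_i$ and the $\zeta_i^{\pm1}$, and it is closed under the $\partial/\partial\zeta_i$. Constant tests obey every gauge. So for $F\in\cO_z$ the functions
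$$F_x(\xi)=F(x,z(x)(1+\xi))$$
form a Gevrey family indexed by $x$.

Call $F\in\cO_z$ \emph{steady} if for each $\eps>0$ there is $\rho$ such that $F_x$ is $\eps$-constant on $|\xi|<\rho$. A steady function which vanishes at $\zeta=z(x)$ is zero. If $F$ is steady, we can make the functions \eqref{along} $\eps$-constant for any given $\eps$, by decreasing $\rho$ and adding $z$ and $F(x,z(x))$ to a gauge of small tolerance.

Let $z^*$ be another frame and let $\Psi_1,\dots,\Psi_l\in\cO_{z^*}$ be steady, with $\Psi_i(x,z^*(x))/z_i(x)\to1$. By the last remark and (G1), $F\mapsto F(x,\Psi(x,\zeta^*))$ maps $\cO_z$ into $\cO_{z^*}$. We call $\Psi$ a \emph{substitution} if moreover $\Psi(x,z^*(x))=z(x)$ and $z^*$ has length at most $l$. Substitutions can be composed, and they preserve steadiness.

\begin{prop}\label{unif}
Any finitely many elements of $\cO_z$ become steady after a substitution.
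\end{prop}

\begin{proof}
We use induction on $l$, the case $l=0$ being trivial. It is enough to treat one nonzero $F$. Say that $F$ has \emph{order at most $j$} if there is a definable $\mu(x)>0$ such that $\widetilde F_x=F_x/\mu(x)$ is uniformly bounded on some box $|\xi|<\rho$, and some derivative of $\widetilde F_x$ at $0$ of order at most $j$ has a nonzero limit. By Proposition \ref{uniform}, each derivative of $\widetilde F_x$ is then uniformly bounded on a smaller box.

\emph{The order is finite.} Put $M(x,\rho)=\sup_{|\xi|\le\rho}|F_x(\xi)|$ and prepare this function in $\rho$ by Proposition \ref{prep}. By o-minimality, at a realization of $p$ one piece contains all small real $\rho>0$. For such $\rho$, the quantity $|\rho-\theta|$ is within a factor $2$ of $\rho$ if $\theta$ is infinitesimal, and within a factor $2$ of $|\theta|$ otherwise. So there are positive reals $\rho_0,c,\lambda$ with
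$$\lim M(x,\rho)/M(x,\rho_0)\ge c\rho^\lambda\qquad(0<\rho\le\rho_0).$$
Take $\mu=M(x,\rho_0)$. If all derivatives of $\widetilde F_x$ at $0$ of order at most $\lambda$ had limit $0$, Taylor's formula would contradict this inequality for small $\rho$.

We now use a second induction on the least possible $j$. If $j=0$ then $F$ is steady. Let $j\ge1$. The limits of the derivatives of order $j$ define a nonzero homogeneous polynomial. Choose $n_1,\dots,n_{l-1}\in\N$ such that it does not vanish at $(n_1,\dots,n_{l-1},1)$. After the substitution $\zeta_i\mapsto\zeta_i\zeta_l^{n_i}$ $(i<l)$, the derivative $\partial_l^j\widetilde F_x(0)$ has a nonzero limit, while $\partial_l^{j-1}\widetilde F_x(0)\to0$.

Write $\zeta=(\zeta',y)$ and $z=(z',z_l)$. On a small box, $\partial_l^j\widetilde F_x$ is bounded away from $0$. So the equation $\partial_y^{j-1}F=0$ has a unique solution $y=\theta(x,\zeta')$ there, provided that $\xi'$ is restricted to a still smaller box. The ratio $\theta/z_l$ is as close to $1$ as we wish when $\xi'$ is small. Adding $\mu$ and $z$ to the gauge, we see from (G2) that $\theta\in\cO_{z'}$. Thus $\theta$ is steady, and $b(x)=z_l(x)-\theta(x,z'(x))$ satisfies $b/z_l\to0$. If $b=0$, then $\zeta'\mapsto(\zeta',\theta)$ is a substitution from a shorter frame, and the induction on $l$ applies.

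Suppose that $b\ne0$. The functions
$$c_i(x,\zeta')=\frac1{i!}\,\partial_y^iF(x,\zeta',\theta(x,\zeta')),\qquad0\le i\le j,$$
lie in $\cO_{z'}$, and $c_{j-1}=0$. By the induction on $l$ we make them steady by a substitution in $\zeta'$, keeping the same notation. Take $(z',b)$ as a new frame, with last variable $\eta$, and make the substitution $y=\theta+\eta$. It is steady because $b/z_l\to0$. Put $\mu^*=\max_i|c_i(x,z')b^i|$. Since $|c_j(x,z')z_l^j|/\mu$ has a nonzero limit, Taylor's formula gives
$$F=\sum_{i\le j}c_i\eta^i+O\big(\mu|b/z_l|^{j+1}\big)=\sum_{i\le j}c_i\eta^i+o(\mu^*)$$
on a small box of the new frame. So $F/\mu^*$ is bounded there. For $\zeta'=z'$ and $\eta=bY$ it converges, uniformly for $Y$ near $1$, to a nonzero polynomial $P(Y)$ of degree at most $j$ with no term in $Y^{j-1}$. The derivatives in $Y$ converge too, since each of them is uniformly bounded by Proposition \ref{uniform}. As $P$ is not a multiple of $(Y-1)^j$, it vanishes to order less than $j$ at $Y=1$. Thus $F$ now has order at most $j-1$, and one of the two inductions applies.
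\end{proof}

\subsection{Critical values}

Let $I=[0,1]$, and let $\tau$ range over a definable set. A \emph{phase} is a function $S(\tau,x,y)$ of $x\in I^n$ and $y\in I^l$ which is a polynomial in $\tau,x,y$ and in finitely many functions $f(L(\tau,x,y))$. Here $f$ is one of the generators in Convention \ref{convention}, and $L$ is a polynomial map whose values at the points considered lie in the open cube on which $f$ is defined. We allow $l=0$.

A definable family of continuous functions $h_\tau:I^n\to\R$ is \emph{critical} if there is a finite list of phases with the following property. For all $\tau$ and $x$ there are a phase $S$ in the list and a point $y$ in the corresponding cube $I^l$ such that
$$h_\tau(x)=S(\tau,x,y),\qquad\partial_yS(\tau,x,y)=0.$$

\begin{lem}\label{critreg}
If $h_\tau$ is critical, then $(\tau,x)\mapsto h_\tau(x)$ is regular.
\end{lem}

\begin{proof}
Absorb $\tau$ into $x$ and fix a type $p$. On a set of $p$ we have $h(x)=S(x,y(x))$, with one phase $S$ and a definable critical point $y(x)$. Set to zero those variables $y_i$ for which $y_i(x)=0$. The remaining $y_i(x)$ form a frame. By Proposition \ref{unif}, make $L_i$ and $1-L_i$ steady for all components $L_i$ of the maps $L$ occurring in $S$.

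For a generator $f$ and a multi-index $\beta$, the functions $\xi\mapsto f^{(\beta)}(v+\delta(v)\xi)$ on $|\xi|<1$, indexed by $v$, form a Gevrey family. This is where weak mildness is used. So, by (G1), $S$ and the $\partial S/\partial y_i$ pull back to elements of the ring of the new frame. Make the $\partial S/\partial y_i$ steady by a further substitution, and let $\Psi$ be the composite substitution, from a frame $z^*$. These derivatives vanish at $\zeta^*=z^*(x)$, so they vanish identically. Hence $S(x,\Psi(x,\zeta^*))$ is independent of $\zeta^*$ and equals $h(x)$. It lies in $\cO_{z^*}$, so $h\circ\gamma$ is Gevrey for fine tests.
\end{proof}

\begin{lem}\label{critclosed}
Critical families are closed under sums, products, pointwise maxima and minima, and taking the maximum or minimum over one variable $x_n\in I$.
\end{lem}

\begin{proof}
For sums and products, add or multiply phases in separate variables $y$. For pointwise maxima and minima, join the lists. For the last assertion it suffices to treat maxima. Fix $\tau$ and $x_1,\dots,x_{n-1}$, and let $h$ attain its maximum at $x_n=b$. If $b\in\{0,1\}$, use the phases with this value substituted for $x_n$.

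Otherwise, by definable choice and monotonicity, on an interval immediately to the left of $b$ we have $h=S_-(x_n,y(x_n))$, where $y(x_n)$ is a $C^1$ curve of critical points, and $\partial S_-/\partial x_n=h'\ge0$. Passing to the limit gives a critical point $y_-$ of $S_-(b,\cdot)$, with value $h(b)$, at which $\partial S_-/\partial x_n\ge0$. From the right we get $S_+$ and $y_+$ with the opposite inequality. For a suitable $\lambda\in I$, the phase
$$\lambda S_-(x_n,y)+(1-\lambda)S_+(x_n,y')$$
is then critical in all of $\lambda,x_n,y,y'$ at the point $(\lambda,b,y_-,y_+)$, with value $h(b)$.
\end{proof}

Call a definable family of functions on $I^n$ \emph{approximable} if there is one critical family such that each member of the given family is a uniform limit of its members. Approximable families are closed under the operations of Lemma \ref{critclosed}, under permuting or adding variables, and under uniform limits in some of the parameters. Call a definable family of compact sets $Z_\sigma\subset I^n$ approximable if the family of distance functions $d(\cdot,Z_\sigma)$ is, where $d(\cdot,\emptyset)=1$.

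\begin{prop}\label{approx}
Every compact definable subset of $I^n$ is approximable.
\end{prop}

\begin{proof}
The zero sets of an approximable family of functions $g$ are approximable, because
$$d(x,g^{-1}(0))=\lim_{N\to\infty}\min\Big(1,\min_{y\in I^n}\big(|x-y|+N|g(y)|\big)\Big),$$
uniformly by Dini's theorem. So approximable families of sets are closed under finite unions and intersections, products with $I$ and projections. They are also closed under decreasing intersections and closures of increasing unions in one parameter. In particular they are closed under forming $\overline{Z\setminus Z'}$, which is the closure of the union of the sets $\{x\in Z:d(x,Z')\ge\sigma\}$ for $\sigma>0$.

Let $\cB_n$ be the Boolean algebra generated by the approximable subsets of $I^n$. Its members are finite unions of differences $Z\setminus Z'$ of approximable sets, so their closures are approximable. We show that the projection $Y=\pi(Z\setminus Z')$ of such a difference lies in $\cB_{n-1}$, by induction on $\dim Y$. We may suppose $Y\neq\emptyset$. The sets
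$$Y_\sigma=\pi\{x\in Z:d(x,Z')\ge\sigma\}\quad(\sigma>0),\qquad\overline Y,\qquad W=\bigcap_{\sigma>0}\overline{\overline Y\setminus Y_\sigma}$$
are approximable, and $\overline Y\setminus W\subset Y$. The definable function $\sup\{\sigma:y\in Y_\sigma\}$ is positive on $Y$. Outside a subset of $\overline Y$ of dimension less than $\dim Y$, the set $Y$ coincides locally with $\overline Y$ and this function is continuous. Such points are not in $W$, so $\dim W<\dim Y$. The inductive hypothesis now applies to the second term of
$$Y=(\overline Y\setminus W)\cup\pi\big((Z\cap\pi^{-1}W)\setminus Z'\big).$$

Thus the $\cB_n$ are closed under projection. They contain the semi-algebraic subsets of $I^n$. They also contain the graph of each generator $f$, normalized to take values in $I$. Indeed, the graphs of $f$ over the cubes $[\tau,1-\tau]^n$ are projections of zero sets of phases, so the closure of the graph is approximable; now intersect with $(0,1)^n\times I$. Identifying $\R$ with $(0,1)$ semi-algebraically, we conclude that $\cB_n$ contains every definable subset of $I^n$.
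\end{proof}

\subsection{Limits and the proof of Theorem \ref{regularity}}

Let $f$ be definable. After a partition, and after changing the signs of or inverting some coordinates and the value of $f$, we may suppose that $f:D\to I$ is continuous with $D\subset I^n$. Let $Z$ be the closure of its graph. Then
$$f(x)=\lim_{\sigma\to0^+}\max_{y\in I}\big(y-d((x,y),Z)/\sigma\big)\qquad(x\in D).$$
By Proposition \ref{approx}, the functions under the limit form an approximable family. By definable choice there are a critical family $h(\tau,x)$ and a definable curve $\tau(\sigma)$ such that $f(x)=\lim_{\sigma\to0^+}h(\tau(\sigma),x)$ on $D$.

Lemma \ref{critreg} gives a gauge $(G,\eps)$ for $h$, and we put $h$ into $G$. By Proposition \ref{prep}, after partitioning $D$ there is a definable $\sigma_0(x)>0$, and for each $g\in G$ there are a definable $g_0$ and a real $\lambda$, such that
$$|g(\tau(\sigma),x)-g_0(x)\sigma^\lambda|\le\tfrac{\eps}{10}|g_0(x)|\sigma^\lambda\qquad(0<\sigma<\sigma_0(x)).$$
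Let $\gamma$ be a test with range in $D$ along which $\sigma_0$ and all the $g_0$ are $\eps/10$-constant. The maps $w\mapsto(\tau(\sigma),\gamma(w))$, with $\sigma<\sigma_0(\gamma(0))/2$ as an extra parameter, form a test which obeys $(G,\eps)$. Along it $h$ is Gevrey and $\eps$-constant. By Proposition \ref{uniform}, on each compact set
$$|\partial_w^\alpha h(\tau(\sigma),\gamma(w))|\le|h(\tau(\sigma),\gamma(0))|\,A^{|\alpha|+1}|\alpha|!^s,$$
with $A$ independent of all parameters. Let $\sigma\to0$. By the Arzel\`a--Ascoli theorem, $f\circ\gamma$ is smooth and satisfies the same estimates with $|f(\gamma(0))|$ as the first factor. So $f$ is regular. \qed

\section{The proof of the lower bounds}

\subsection{The functions}

For $0<x\le1$ put $u=2-\log x$, $a=u\log u$ and
$$f_0(x)=e^{-a}\cos\psi,$$
where $\psi=ua^{s}$ for part (1) of Theorem \ref{lower}, and $\psi=1/x$ for part (2). Note that $|f_0|\le1/4$.

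In case (1), let $k\ge1$. On the complex disc about $x$ of radius $\frac x4\min(1,k/a^s)$, the function $\psi$ varies by $O(k)$ and $a$ varies by $O(\log u)$. Hence
$$x^k|f_0^{(k)}(x)|\le k!A^k(1+a^s/k)^ke^{-a/2}\le A'^kk!^se^{-a/4},$$
and $f_0$ is weakly $C$-mild. In case (2), the disc of radius $x^2/4$ gives $|f_0^{(k)}(x)|\le k!A^{k+1}x^{-2k}e^{-a/2}$. Since $a/u\to\infty$, in both cases all derivatives tend to $0$ as $x\to0$. So $f_0$ extends to a smooth function on $\R$.

We take $f=\frac12+f_0+g$, where $g=\sum g_kx^k$ is an entire function with $|g_k|\le\frac1{10}\exp(-e^k)$, chosen as follows. Le Gal \cite{LG} calls a smooth function $f$ on $\R$ \emph{strongly transcendental} if, for any distinct $x_1,\dots,x_n$, there is a constant $c$ such that for all $k$ the numbers $x_i$ and $f^{(j)}(x_i)$ $(i\le n,\ j\le k)$ have transcendence degree at least $n(k+2)-c$. He proves that the algebras generated by $f|_{[0,1]}$ are then quasianalytic. By \cite{RSW}, the structure which $f|_{[0,1]}$ generates is then o-minimal and polynomially bounded.

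Choose the $g_k$ independently and uniformly in their intervals. Given $n$ and $k$, fix all but the first $n(k+1)$ coefficients. By Hermite interpolation, the map sending distinct $x_1,\dots,x_n$ and the free coefficients to the tuple $(x_i,f^{(j)}(x_i))$ is a local diffeomorphism. So the preimage of an algebraic set of dimension less than $n(k+1)$ projects to a null set of coefficients. There are countably many such algebraic sets over $\Q$. Hence $f$ is almost surely strongly transcendental, with $c=n$. We fix such an $f$ and restrict it to $(0,1)$.

In case (1), $f$ is weakly $C$-mild. In case (2), the $k$th derivatives of $e^{-1/x}$ and $e^{-1/x}f(x)$ are at most $k!A^{k+1}x^{-2k}e^{-1/x}$, so both functions are $2$-mild. The structure which they generate defines $f$. It is a reduct of the Pfaffian closure of $\R_f$, so it is o-minimal by \cite{Sp}.

\subsection{Counting charts}

Call $x$ a \emph{peak} if $\psi\in\pi\mathbb Z$ and $a\le r$. Then $|f_0(x)|\ge e^{-r}$, and distinct peaks are separated by zeros of $f_0$. Since $a\le r$ for $u\le r/\log r$, the number $P$ of peaks satisfies $P\gg r^{s+1}/\log r$ in case (1), and $P\gg e^{r/\log r}$ in case (2).

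Let $\phi=(x_i,y_i)_{i\le m}$ be an $r$-chart of $\Gamma_f^m$, with $r$ large. Cut its domain into $O_m(1)$ cubes on each of which $x_i,y_i$ are within $e^{-3r}$ of their Taylor polynomials $\hat x_i,\hat y_i$ of degree $r-1$. Let $q$ be the truncation of $\frac12+g$ at degree $\lceil\log3r\rceil$. The polynomials $Q_i=\hat y_i-q(\hat x_i)$ have degree $O(r\log r)$, and
$$Q_i=f_0(x_i)+O(e^{-3r})$$
on the cube. By the Milnor--Thom bound, the subset of the cube where all $|Q_i|>e^{-2r}$ has $O((r\log r)^m)$ connected components. This subset contains every point at which all $x_i$ are peaks. On a component no $f_0(x_i)$ vanishes, so a component accounts for at most one $m$-tuple of peaks. It follows that covering $\Gamma_f^m$ requires $\gg(P/(r\log r))^m$ charts. Both parts of Theorem \ref{lower} follow. \qed

\end{document}
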